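\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\rr}{\mathsf r}
\newcommand{\dd}{\mathsf d}
\newcommand{\HH}{\mathsf H}
\newcommand{\St}{\mathsf S}
\DeclareMathOperator{\ord}{ord}

\title{A Kemperman structure theorem for Pollard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be finite subsets of an abelian group, and let $A+_iB$ be the set of elements with at least $i$ representations $a+b$. For every $t<\min\{|A|,|B|\}$, we classify the pairs satisfying
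\[
\sum_{i=1}^t|A+_iB|\le t|A|+t|B|-t^2 .
\]
Each such pair differs in at most $|H|$ elements from an $H$-periodic pair, for some finite subgroup $H$, whose image modulo $H$ is built from three elementary types by three recursive constructions. This extends Kemperman's Structure Theorem from $t=1$ to all $t$, and extends the characterization of equality in Pollard's Theorem from groups of prime order to all abelian groups. It strengthens a theorem of Grynkiewicz and Wang, whose hypothesis has $-\frac43t^2+\frac23t$ in place of $-t^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic Notation}

Let $A$ and $B$ be finite subsets of an abelian group $G$. We write $\rr_{A,B}(g)=|A\cap(g-B)|$ and $A+_tB=\{g:\rr_{A,B}(g)\ge t\}$. For real $t\geq0$, put
\[
\St_t(A,B)=\sum_{g\in G}\min\{t,\rr_{A,B}(g)\},
\]
which equals $\sum_{i=1}^t|A+_iB|$ when $t$ is an integer. The stabilizer of $A$ is $\HH(A)=\{g:g+A=A\}$, and $A$ is \emph{aperiodic} if this group is trivial. For a subgroup $L$, let $\phi_L:G\to G/L$ be the natural map. A union of $L$-cosets is \emph{$L$-periodic}. A coset is \emph{partial} for $A$ if it meets both $A$ and $A^c=G\setminus A$. We write $0<L<G$ when $L$ is nontrivial and proper, and $[a,b]d=\{ad,(a+1)d,\dots,bd\}$. The pigeonhole bound $\rr_{A,B}\ge|A|+|B|-|G|$ will be used without comment.

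\subsection{Classical Theorems}

Pairs with a very small sumset are described by two theorems.

\begin{theorem}[Kneser \cite{Kne}]
If $A,B\subseteq G$ are finite and nonempty and $H=\HH(A+B)$, then $|A+B|\ge|A+H|+|B+H|-|H|$.
\end{theorem}

Kemperman completed this to a recursive classification of the pairs with $|A+B|\le|A|+|B|-1$. We need only the following part of it; see \cite{Lev,BDM} for expositions.

\begin{theorem}[Kemperman {\cite[Theorem 5.1]{Kem}}]\label{kst}
Let $G$ be finite, and let $A,B\subseteq G$ be nonempty with $A+B$ aperiodic and $|A+B|=|A|+|B|-1$. Then one of $A$, $B$, $(A+B)^c$ is a singleton, or $A$ and $B$ are arithmetic progressions with a common difference generating $G$, or there is a subgroup $0<L<G$ such that $A$ and $B$ each have at most one partial $L$-coset.
\end{theorem}

The basic result on popular sums concerns groups of prime order.

\begin{theorem}[Pollard \cite{Pol}]
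If $|G|=p$ is prime and $t\le\min\{|A|,|B|\}$ is a positive integer, then $\St_t(A,B)\ge\min\{tp,\ t|A|+t|B|-t^2\}$.
\end{theorem}

Nazarewicz, O'Brien, O'Neill and Staples \cite{NOOS} determined the cases of equality.

\subsection{Pollard's Bound in General Abelian Groups}

Versions of Pollard's inequality with a subgroup error term were proved by Green and Ruzsa \cite{GR} and by Hamidoune and Serra \cite{HS}. Grynkiewicz \cite{Gry} obtained a Kneser-type description of the pairs with $\St_t(A,B)\le t|A|+t|B|-2t^2$. His hypothesis was recently weakened as follows.

\begin{theorem}[Grynkiewicz and Wang \cite{GW}]\label{gw}
Let $t\ge2$ be an integer and $|A|,|B|\ge t$. If $\St_t(A,B)<t|A|+t|B|-\frac43t^2+\frac23t$, then there are $A'\subseteq A$ and $B'\subseteq B$ with
\[
\ell:=|A\setminus A'|+|B\setminus B'|<t\quad\text{and}\quad A'+_tB'=A'+B'=A+_tB.
\]
Moreover, $|A'|,|B'|>t$, \ $|A'+B'|<|A'|+|B'|-t$, and
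\[
\St_t(A,B)\ge t|A|+t|B|-t^2-(t-\ell)(|H|-\rho-t)\ge t|A|+t|B|-t|H|,
\]
where $H=\HH(A+_tB)$ and $\rho=|(A'+H)\setminus A'|+|(B'+H)\setminus B'|$.
\end{theorem}

Grynkiewicz and Wang also proposed a Kneser-type conjecture for the whole range $\St_t(A,B)<t|A|+t|B|-t^2$. They suggested that a recursive description like Kemperman's might lie behind it, and gave examples of building blocks and recursive steps. We obtain such a description, and it covers the case of equality too.

\begin{definition}\label{std}
A \emph{standard pair} in $G$ is a pair $(A,B)$ of finite nonempty subsets, proper unless $G$ is trivial, together with an integer $s$, its \emph{level}, obtained by the following rules. The \emph{elementary} standard pairs are those for which
\begin{enumerate}
\item[(I)] $|A|=1$ and $s=0$, or $|A^c|=1$ and $s=|B|-1$; or
\item[(II)] $A$ is aperiodic, and either $B=-A$ and $s=|A|-1$, or $B=-A^c$ and $s=0$; or
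\item[(III)] $A$ and $B$ are arithmetic progressions with a common difference $d$, and
\[\max\{0,|A|+|B|-\ord(d)\}\le s<\min\{|A|,|B|\}.\]
\end{enumerate}
Next, let $0<L<G$ be finite, let $(A_0,B_0)$ be standard of level $s_0$ in $L$, and let $F_1,F_2$ be finite subsets of $\Omega=(G/L)\setminus\{0\}$ such that
\begin{enumerate}
\item[(a)] $F_1=\emptyset$ or $F_1=\Omega$; or
\item[(b)] $F_2=-F_1$ or $F_2=-(\Omega\setminus F_1)$; or
\item[(c)] $F_1=[1,a]d$ and $F_2=\pm[1,b]d$, where $1\le b\le a\le\ord(d)-2$.
\end{enumerate}
Then the \emph{extension} $\bigl(A_0\cup\phi_L^{-1}(F_1),\,B_0\cup\phi_L^{-1}(F_2)\bigr)$ is standard of level $s_0+|F_1\cap-F_2|\,|L|$. Finally, we may interchange the two sets or translate either of them, keeping the level.
\end{definition}

Our main result is the following. The excluded value $t=\min\{|A|,|B|\}$ gives equality in \eqref{hyp} for every pair.

\begin{theorem}\label{main}
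Let $G$ be an abelian group, let $A,B\subseteq G$ be finite, and let $t$ be a real number with $0<t<\min\{|A|,|B|\}$. Then
\begin{equation}\label{hyp}
\St_t(A,B)\le t|A|+t|B|-t^2
\end{equation}
if and only if there are a finite subgroup $H$ and $H$-periodic sets $A^*,B^*$, whose images form a standard pair of some level $s$ in $G/H$, such that
\begin{gather}
\ell:=|A\setminus A^*|+|B\setminus B^*|\le u,\qquad \rho:=|A^*\setminus A|+|B^*\setminus B|\le|H|-u,\label{close}\\
|\{(a,b)\in A\times B:a+b\notin X\}|\le t\bigl((s+1)|H|-u+\ell-\rho\bigr),\label{count}
\end{gather}
where $u=t-s|H|$ and $X=A^*+_{(s+1)|H|}B^*$. Moreover, these can be chosen so that $H=\HH(X)$,
\begin{gather}
\rr_{A,B}\ge(s+1)|H|-\rho\ \text{ on }X,\qquad \rr_{A,B}\le s|H|+\ell\ \text{ off }X,\label{sep}\\
\St_t(A,B)\ge t|A|+t|B|-t^2-(u-\ell)(|H|-\rho-u).\label{bound}
\end{gather}
\end{theorem}

The content of the theorem is the existence of a standard pair satisfying \eqref{close}. Condition \eqref{count} only records which of these small modifications preserve \eqref{hyp}. It depends only on how many elements $A$ and $B$ have in each $H$-coset, and it is automatic if $\ell=\rho=0$ or $\ell=s=0$.

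Taking $t=s+\frac12$ and using Proposition \ref{exact} below gives a particularly simple case. \emph{If $0\le s<\min\{|A|,|B|\}$ is an integer and $A+_{s+1}B$ is aperiodic, then equality holds in \eqref{hyp} at both $t=s$ and $t=s+1$ if and only if $(A,B)$ is standard of level $s$.} For $s=0$ this is a form of Kemperman's classification. In Section \ref{app} we deduce Theorem \ref{gw}, determine exactly when its conclusion holds, and settle the conjecture from \cite{GW}.

\section{Proof of the Main Result}

The only outside results used are the theorems of Kneser and Kemperman. Following Boothby, DeVos and Montejano \cite{BDM}, we work with three sets rather than two. Our recursion has the top-down form introduced by Lev \cite{Lev}, and the constructions (a)--(c) are the beats and chords of \cite{BDM} together with their complements. Counting solutions of $a+b+c=0$, and the use of complementation, are familiar from the Riesz--Sobolev inequality \cite{CI}. The induction uses the Dyson Transform, as in \cite{Pol,GR,HS,Gry,GW}. The main point is to apply it only to local maxima of a suitable discriminant, for which the transform can be undone.

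\subsection{Standard Pairs}

\begin{proposition}\label{exact}
Let $(A,B)$ be standard of level $s$, and let $X=A+_{s+1}B$. Then $X\neq\emptyset$, and $X\ne G$ unless $G$ is trivial. Also $|X|=|A|+|B|-2s-1$, and exactly $s(s+1)$ pairs in $A\times B$ have their sum outside $X$.
\end{proposition}

\begin{proof}
This is immediate for (I) and (II). In (III), if $A=[0,a]d$ and $B=[0,b]d$, then $X=[s,a+b-s]d$ and $2(1+\dots+s)$ pairs are omitted.

For an extension, put $\lambda=|L|$ and $\sigma=|F_1\cap-F_2|$. By induction, $X_0=A_0+_{s_0+1}B_0$ is a proper nonempty subset of $L$, so
\[
\max\{0,|A_0|+|B_0|-\lambda\}\le s_0<\min\{|A_0|,|B_0|\}.
\]
Let $Y$ be $F_2$ or $\Omega\setminus F_2$ in the two cases of (a), and $\emptyset$ or $\Omega$ in the two cases of (b). In (c), let $Y=[1,a-b]d$ for the minus sign. For the plus sign, let $Y=[1,a+b]d$ if $a+b<\ord(d)$, and $Y=[\sigma+1,\ord(d)-1]d$ otherwise. In each case,
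\[
|Y|=|F_1|+|F_2|-2\sigma,\qquad|F_1\setminus Y|=|F_2\setminus Y|=\sigma,\qquad\sum_{j\in\Omega\setminus Y}\rr_{F_1,F_2}(j)=\sigma(\sigma-1).
\]
On $L$ we have $\rr_{A,B}=\sigma\lambda+\rr_{A_0,B_0}$. On a coset $j\in\Omega$, the function $\rr_{A,B}$ has the constant value $\lambda\rr_{F_1,F_2}(j)+|A_0|1_{F_2}(j)+|B_0|1_{F_1}(j)$. In each case this is at least $\sigma\lambda+\min\{|A_0|,|B_0|\}$ for $j\in Y$, and at most $\sigma\lambda+\max\{0,|A_0|+|B_0|-\lambda\}$ for $j\notin Y$. Hence $X=X_0\cup\phi_L^{-1}(Y)$, which has the stated size. The number of omitted pairs is
\[
s_0(s_0+1)+\sigma\lambda(\lambda-|X_0|+|A_0|+|B_0|)+\sigma(\sigma-1)\lambda^2=s(s+1).\qedhere
\]
\end{proof}

For every finite set $X$ we have
\begin{equation}\label{upper}
\St_t(A,B)\le t|X|+|\{(a,b)\in A\times B:a+b\notin X\}|,
\end{equation}
with equality if $\rr_{A,B}\ge t$ on $X$ and $\rr_{A,B}\le t$ off $X$. In Theorem \ref{main}, Proposition \ref{exact} gives $|X|=|A|+|B|-\ell+\rho-(2s+1)|H|$. So \eqref{count} says precisely that the right side of \eqref{upper} is at most $t|A|+t|B|-t^2$. This proves sufficiency.

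\subsection{Trios}

Until the last step of the proof, $G$ is finite. A \emph{trio} is any triple $\T=(A,B,C)$ of subsets of $G$. Let $N$ be the number of solutions of $a+b+c=0$ in $A\times B\times C$, and put
\[
\delta=|A|+|B|+|C|-|G|,\qquad D=\delta^2-4N,\qquad f(\tau)=\tau(\delta-\tau)-N=\frac{D-(\delta-2\tau)^2}{4}.
\]
A \emph{vertex} is a pair $v=(i,g)$ with \emph{position} $i\in\{1,2,3\}$ and $g\in G$. Its \emph{degree} is $\dd_i(g)$, where
\[
\dd_1(g)=\rr_{B,C}(-g),\qquad\dd_2(g)=\rr_{A,C}(-g),\qquad\dd_3(g)=\rr_{A,B}(-g).
\]
Its \emph{sign} $\varepsilon(v)$ is $-1$ if $g$ belongs to the $i$-th set and $+1$ otherwise. Its \emph{margin} is $m(v)=\varepsilon(v)(2\dd_i(g)-\delta)$.

A \emph{triangle} consists of vertices $(1,g_1),(2,g_2),(3,g_3)$ with $g_1+g_2+g_3=0$. For $v\ne v'$, let $J(v,v')=\varepsilon(v)\varepsilon(v')$ if they have the same position. Otherwise, let $J(v,v')$ be the product of the three signs in the triangle containing them. To \emph{toggle} $(i,g)$ is to change whether $g$ belongs to the $i$-th set. From the definitions, toggling $v$ has the effect
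\begin{equation}\label{toggle}
D\mapsto D+1-2m(v),\qquad m(v)\mapsto1-m(v),\qquad m(v')\mapsto m(v')-J(v,v').
\end{equation}

Call a triangle \emph{tight} if its margins are all $1$ and its signs have product $1$. By \eqref{toggle}, we have the following.
\begin{enumerate}
\item[(T)] Suppose that two distinct tight triangles share a vertex $v$, and that their vertices $v_1,v_1'$ in some other position have equal signs. Toggling $v$ and $v_1$ preserves $D$, leaves the first triangle tight, and gives $v_1'$ margin $-1$.
\end{enumerate}

Put $\delta_0=\delta$ and $(\delta_1,\delta_2,\delta_3)=(2|A|-\delta,2|B|-\delta,2|C|-\delta)$. These four numbers have sum $2|G|$, and the six numbers $(\delta_i+\delta_j)/2$ are the sizes of the sets and their complements. A toggle changes each $\delta_j$ by $\pm1$.

Two trios are \emph{similar} if they are related by permuting the sets, translating them by elements with sum zero, and complementing two of them. For $(A,B^c,C^c)$, the parameters $\delta$ and $N$ become $2|A|-\delta$ and $N+|A|(|A|-\delta)$, and the degrees become $\dd_1+|A|-\delta$, $|A|-\dd_2$ and $|A|-\dd_3$. Thus similarity preserves $D$ and all margins, and it can permute $\delta_0,\dots,\delta_3$ arbitrarily. In particular, $D\le\delta_j^2$ for all $j$.

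A trio is \emph{stable} if all its margins are positive. Then $A=\{g:\dd_1(g)<\delta/2\}$, and likewise for $B$ and $C$, so the three sets have the same stabilizer $H$. If $H\neq G$, then all $\delta_j$ are positive. Passing to $G/H$ divides $\delta$, degrees and margins by $|H|$, and divides $D$ by $|H|^2$. For any subgroup $L$, a stable trio also has the following property.
\begin{enumerate}
\item[(P)] If an $L$-coset $x$ is partial for one of the sets, then the other two sets have partial cosets $y$ and $z$ with $x+y+z=0$.
\end{enumerate}
Indeed, the degree would otherwise be constant on $x$. A trio is \emph{reducible} if, for some $0<L<G$, each of its sets has at most one partial $L$-coset. For a stable trio it suffices, by (P), to check two of the sets.

\begin{theorem}\label{trio}
Let $\T$ be an aperiodic stable trio with $D\ge0$. Then $D=1$, and one of the following holds.
\begin{enumerate}
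\item[(i)] One of the sets, or one of their complements, is a singleton.
\item[(ii)] The sets are arithmetic progressions with a common difference generating $G$.
\item[(iii)] $\T$ is reducible.
\end{enumerate}
\end{theorem}

Starting from a trio with $D\ge0$, toggle vertices of nonpositive margin for as long as possible. Each step increases $D$, so we reach a stable trio, which we call a \emph{center} of the original one. If Theorem \ref{trio} is known for the quotient of the center by its stabilizer, then the next lemma applies.

\begin{lemma}\label{center}
Let $\T^*$ be stable with stabilizer $H$ of order $h$, and suppose $D(\T^*)=h^2$. Write $\delta(\T^*)=(2s+1)h$. Let $\T$ have $D\ge0$, and let $E$ be the set of vertices at which $\T$ and $\T^*$ differ. If $\T^*$ is a center of $\T$, then $|E|\le h$. Whenever $w:=h-|E|\ge0$, the following hold.
\begin{enumerate}
\item[1.] $D\le w^2$. In $\T$, the vertices of $E$ have margin at most $-w$, and all others have margin at least $w$.
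\item[2.] If $\T$ arises from $\T^*$ by adding $\ell$ elements and deleting $\rho$, then its degrees are at most $sh+\ell$ on the sets of $\T^*$ and at least $(s+1)h-\rho$ off them, and
\[f(\tau)\le(\tau-sh-\ell)\bigl((s+1)h-\rho-\tau\bigr).\]
\item[3.] If $D=w^2$, then the vertices of $E$ have margin $-w$ in $\T$. In $\T^*$ they have margin $h$, and $J=1$ for any two of them.
\item[4.] If all $\delta_j(\T)$ are positive, then $H\ne G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The margins of $\T^*$ are positive multiples of $h$. Suppose $w\geq0$, and toggle the vertices of $E$ one at a time, starting from $\T^*$. Each toggle changes every $2\dd_i(g)-\delta$ by $\pm1$, which gives the bounds on the margins. The vertex toggled after $j$ others has margin at least $h-j$ at that time, so
\[
D\le h^2+\sum_{j=0}^{|E|-1}\bigl(1-2(h-j)\bigr)=w^2.
\]
This proves Item 1. Item 2 restates it, since $\delta=(2s+1)h+\ell-\rho$. If $D=w^2$, then equality holds at every step for every ordering of $E$. The first two steps and the last step then give Item 3. If $H=G$, the $\delta_j(\T^*)$ are odd multiples of $h$ with sum $2h$. One of them is at most $-h$, which gives Item 4.

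Finally, let $\T=\T_0,\T_1,\dots,\T_k=\T^*$ be the sequence leading to a center. For $j\ge1$ we have $D(\T_j)>0$. So if $\T_j$ is within $h$ toggles of $\T^*$, then it is within $h-1$ by Item 1, and $\T_{j-1}$ is within $h$. Backward induction gives $|E|\le h$.
\end{proof}

Item 1 shows in particular that
\begin{equation}\label{gap}
D\le m(v)^2\ \text{ for every vertex }v;\qquad\text{equivalently,}\quad f(\dd_i(g))\le0.
\end{equation}
This is trivial when $D<0$. In the next two lemmas we assume Theorem \ref{trio} for all groups of order less than $|G|$, so that \eqref{gap} holds for every trio in those groups.

\begin{lemma}\label{tight}
Keep the notation of Lemma \ref{center}, with $w\geq0$ and $H\ne0$.
\begin{enumerate}
\item[1.] Let $E'$ be a set of vertices that have margin $h$ and pairwise $J=1$ in $\T^*$. If the image of $E'$ modulo $H$ contains a triangle, then it equals that triangle.
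\item[2.] If $D(\T)=1$ and $\T$ has a tight triangle, then modulo $H$ every vertex of $E$ belongs to that triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Pass to $G/H$, where $\T^*$ has $D=1$. Suppose the image contains a triangle $v_1,v_2,v_3$ and a fourth vertex $v_1'$, say in position $1$. Toggle $v_1,v_1',v_2$ in this order. By \eqref{toggle}, $D$ becomes $0,1,4$, while the margin of $v_3$ becomes $0,-1,0$. (In the last step $J(v_2,v_3)=-1$, because $v_1$ has been toggled.) This contradicts \eqref{gap}.

2. By Item 1 of Lemma \ref{center}, $w=1$ and no vertex $v$ of the triangle lies in $E$. Toggling $v$ gives a trio with $D=0$ that differs from $\T^*$ in $h$ vertices, so Item 3 of that lemma applies to $E\cup\{v\}$. Also $J=1$ within the triangle. Now apply Item 1 to the union of $E$ and the triangle.
\end{proof}

\begin{lemma}\label{reduce}
Let $\T$ be aperiodic and stable with $D\ge0$, and reducible with respect to $L$. Using {\rm(P)}, translate so that all three partial cosets are $L$. Let $\T_0$ be the restriction of $\T$ to $L$, and let $F_1,F_2,F_3\subseteq\Omega=(G/L)\setminus\{0\}$ consist of the cosets contained in $A,B,C$. Then $\T_0$ is aperiodic and stable, and $D(\T)=D(\T_0)=1$. There is an integer $\sigma$ with
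\[
|F_i\cap-F_j|=\sigma\quad(i\ne j),\qquad\sum_i|F_i|=|\Omega|+2\sigma,\qquad\delta(\T)=\delta(\T_0)+2\sigma|L|.
\]
If $\Sc_i$ is the trio in $G/L$ obtained from $(F_1,F_2,F_3)$ by adding $0$ to the two sets other than $F_i$, then $D(\Sc_i)=1$ and $(0,0,0)$ is a tight triangle of $\Sc_i$.
\end{lemma}

\begin{proof}
Put $\lambda=|L|$ and $\delta'=\delta(\T_0)$, and let $a,b,c$ be the sizes of the sets of $\T_0$. On $L$, the degree $\dd_3$ is $|F_1\cap-F_2|\lambda$ plus the degree in $\T_0$, and it takes values on both sides of $\delta/2$. The same holds in the other positions. So the three numbers $|F_i\cap-F_j|$ have a common value $\sigma$, and $u=\delta/2-\sigma\lambda$ satisfies $\max\{0,a+b-\lambda\}<u<\min\{a,b\}$, as well as the symmetric inequalities. Hence
\[
\delta'-\lambda<(a+b-\lambda)+(a+c-\lambda)<2u<a+b<\delta'+\lambda.
\]
Since $2u\equiv\delta'\pmod\lambda$, we get $2u=\delta'$, and the displayed identities follow.

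Now replace $\T_0$ inside $\T$ by any trio $\Sc$ in $L$, obtaining $\T[\Sc]$. The vertices in $L$ have the same margins in $\T[\Sc]$ as in $\Sc$. Thus $\T_0$ is stable, and it is aperiodic because $\T$ is. By \eqref{toggle}, $D(\T[\Sc])-D(\Sc)$ does not depend on $\Sc$. Taking $\Sc$ to be a permutation of $(L,L,\emptyset)$ shows that $(0,0,0)$ is tight in $\Sc_i$ and that
\[
D(\T)=D(\T_0)+\lambda^2(D(\Sc_i)-1).
\]
Here $D(\Sc_i)\equiv1\pmod4$, and $D(\Sc_i)\le1$ by \eqref{gap}, while $D(\T_0)\le4u^2<4\lambda^2$. As $D(\T)\ge0$, we must have $D(\Sc_i)=1$. Theorem \ref{trio} in $L$ now gives $D(\T)=D(\T_0)=1$.
\end{proof}

\subsection{Stable Trios}

\begin{proof}[Proof of Theorem \ref{trio}]
The theorem is clear for the trivial group. Choose a counterexample $\T=(A,B,C)$ with $|G|$ minimal, then $D$ maximal, and then $\sum\delta_j^2$ maximal. This choice is invariant under similarity. The theorem applies to the quotient of any center of a trio in $G$ that has larger $D$. It also applies if the trio has the same $D$ and is unstable or has larger $\sum\delta_j^2$. So Lemma \ref{center} is available for all these trios. By Lemma \ref{reduce}, $\T$ is not reducible. Throughout the proof, $t=\delta/2$.

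\begin{claim}\label{c1}
All $\delta_j$ are at least $3$.
\end{claim}

\begin{proof}
Otherwise we may assume $1\le\delta\le2$. Then the elements of $C$ have degree $0$ and the other elements have positive degree, so $C=-(A+B)^c$. Thus $A+B$ is aperiodic of size $|A|+|B|-\delta$. Kneser's Theorem gives $\delta=1$, so $D=1$, and Theorem \ref{kst} gives (i), (ii) or (iii).
\end{proof}

\begin{claim}\label{c2}
If $D\le1$, then $C$ is not an arithmetic progression whose difference generates $G$.
\end{claim}

\begin{proof}
Suppose it is, with difference $d$. Then $|\dd_1(g+d)-\dd_1(g)|\le1$ for all $g$. So whenever exactly one of $g,g+d$ lies in $A$, both have margin $1$. In particular, $\delta$ is odd and $D=1$.

Suppose that three vertices in position $1$ have margin $1$ and the same sign. Toggling them gives a trio with $D=4$. Its $\delta_j$ are nonnegative by Claim \ref{c1}, and hence positive since $D\le\delta_j^2$. In this trio $|2\dd_1-\delta|\ge2$ by \eqref{gap}, and $\dd_1$ is unchanged, so $2\dd_1-\delta$ has constant sign. The first set of its center is therefore $\emptyset$ or $G$, contrary to Item 4 of Lemma \ref{center}.

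Thus, if $A$ is not a progression with difference $d$, it consists of two runs separated by two gaps, all of length one, and it is periodic. So $A$, and likewise $B$, is such a progression, and (ii) holds.
\end{proof}

The next claim is our means of recognizing a reducible trio. Its last step is modeled on the treatment of a set lying in a proper coset in \cite{Lev,BDM}.

\begin{claim}\label{c3}
Let $0<L<G$, and suppose $C$ has exactly one partial $L$-coset. Then there are partial $L$-cosets $x$ of $A$ and $y$ of $B$ with $-x-y\subseteq C$.
\end{claim}

\begin{proof}
Suppose not. Translate so that the partial coset of $C$ is $L$ and $0\in C_0:=C\cap L$. Put $c=|C_0|$. If $c\ge2$, replace $L$ by $\langle C_0\rangle$. Since $C$ is aperiodic, our assumptions persist. Put $\lambda=|L|$.

By (P), the partial cosets of $A$ and $B$ are $g_i+L$ and $-g_i+L$ respectively, for $1\le i\le k$. We have $k\ge2$ because $\T$ is not reducible. Let $A_i=(A-g_i)\cap L$ and $B_i=(B+g_i)\cap L$, of sizes $a_i$ and $b_i$. Let $N_i$ and $f_i$ refer to the trio $(A_i,B_i,C_0)$ in $L$.

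By assumption, the degree on each partial coset of $A$ or $B$ is a constant multiple of $\lambda$ plus the corresponding degree in $(A_i,B_i,C_0)$. It takes values on both sides of $t$. So all these multiples equal $s\lambda$, where
\[
t=s\lambda+u,\qquad0<u<\min\{a_i,b_i,c\}.
\]
On $L$ we have $\dd_3(g)=s'\lambda+\sum_i\rr_{A_i,B_i}(-g)$ for an integer $s'$, and $s'\le s$ because $C_0\ne\emptyset$. Put
\[
\kappa_i=u(c-u)-f_i(u)=N_i-u(a_i+b_i-\lambda).
\]
Then $\kappa_i\ge0$, since $N_i\ge c\max\{0,a_i+b_i-\lambda\}$.

Form an $L$-periodic trio $\T^\circ$ by filling the partial cosets of $A$ and $C$ and emptying those of $B$. Both $s\lambda$ and $(s+1)\lambda$ occur as degrees in $\T^\circ$. By \eqref{gap} in $G/L$, its polynomial $f^\circ$ is nonpositive at these two points, so $f^\circ(t)\le u(\lambda-u)$. Restoring first $C_0$ and then the pairs $(A_i,B_i)$ gives
\begin{equation}\label{budget}
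0\le f(t)=f^\circ(t)-(\lambda-c)(t-s'\lambda)-\sum_i\kappa_i\le u(c-u)-(\lambda-c)(s-s')\lambda-\sum_i\kappa_i.
\end{equation}
From $N_1\ge a_1(b_1+c-\lambda)$ we get $f_1(u)\le(a_1-u)(u-b_1-c+\lambda)<\lambda(\lambda-c)$. Hence \eqref{budget} forces $s'=s$.

Suppose $c=1$. Then $u=\frac12$, and \eqref{budget} gives $D=1$. For each $g\in A$ in a partial coset, the triangle $(g,-g,0)$ has degrees $s\lambda$, $s\lambda+1$, $s\lambda$, so it is tight. As $k\ge2$, there are two such triangles. By (T), toggling two vertices of the first gives an unstable trio with $D=1$ in which that triangle is tight. Its $\delta_j$ are positive by Claim \ref{c1}. So its center has stabilizer $0<H<G$, by Items 1 and 4 of Lemma \ref{center}. By Item 2 of Lemma \ref{tight}, $\T$ is reducible with respect to $H$, a contradiction.

So $c\ge2$ and $C_0$ generates $L$. By \eqref{budget}, some $i$ has $f_i(u)\ge u(c-u)/2>0$. Apply Item 2 of Lemma \ref{center} to $(A_i,B_i,C_0)$ and a center $(A_i^*,B_i^*,C_0^*)$ in $L$, writing $\sigma$ for the parameter $s$ of that lemma. It gives $\sigma h+\ell<u<(\sigma+1)h-\rho$ and
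\begin{equation}\label{half}
f_i(u)\le(u-\sigma h)\bigl((\sigma+1)h-\rho-u\bigr).
\end{equation}
It also shows that the sets of the center consist of the elements whose degree in $(A_i,B_i,C_0)$ is less than $u$. Thus $A_i^*=A_i$, so $H\neq L$. Also $C_0\subseteq C_0^*$, because $s'=s$. As $C_0$ contains $0$ and generates $L$, we have $|C_0^*|\ge2h$. As $c>u$, we have $|C_0^*|\ge(\sigma+1)h$. Moreover $c\ge|C_0^*|-\rho$.

If $\sigma\ge1$, the first factor in \eqref{half} is less than $u/2$ and the second is at most $c-u$. If $\sigma=0$, the first is $u$ and the second is less than $(c-u)/2$. Either way $f_i(u)<u(c-u)/2$, a contradiction.
\end{proof}

\begin{claim}\label{c4}
After passing to a similar trio, $|A\cap B|>t$ and neither of $A,B$ contains the other.
\end{claim}

\begin{proof}
It suffices to find a similar trio in which $|A\cap B|\ne t$ and the four regions determined by $A$ and $B$ are nonempty. Indeed, if $|A\cap B|<t$, we can then use $(A,B^c,C^c)$. Suppose there is no such trio. Arrange that $\delta_0\le\delta_2\le\delta_1\le\delta_3$, so that
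\[
b:=|B|\le\min\{|A|,|A^c|\}\quad\text{and}\quad|A|\le\min\{|C|,|C^c|\}.
\]
Then $\nu(e)=|A\cap(B+e)|$ takes only the values $0,t,b$. Let $M$ be the number of $e$ with $\nu(e)=t$. If $M=0$, then $A+B-B=A$, which is impossible as $b\ge3$. So $M>0$.

For any sets $A,B$ we have Pollard's identity
\begin{equation}\label{dyson}
\rr_{A,B}=\rr_{A\cup B,A\cap B}+\rr_{A\setminus B,B\setminus A}.
\end{equation}
If $\nu(e)=t$, the trio $(A\cup(B+e),A\cap(B+e),C-e)$ has $\delta_2=0$, and so its value of $D$ is at most $0$. By \eqref{dyson}, it follows that $D(\T)=0$, and that every solution $(a_0,b_0,c_0)$ counted by $N=t^2$ satisfies $a_0\in B+e$ or $b_0+e\in A$. The latter also holds when $\nu(e)=b$. Hence, with $x=a_0+b_0$,
\[
A-B+b_0=A\cup(x-B).
\]
Let $K=\HH(A-B)$. Then $K\ne G$, since $|A-B|=|A|+b-\rr_{A,B}(x)<|G|$. By Kneser's Theorem, at most one $K$-coset meets both $A$ and $x-B$. So $A$ and $B$ each have at most one partial $K$-coset. Therefore $K=0$, and Kneser's Theorem gives $\rr_{A,B}(x)=1$. Thus $t^2$ elements of $-C$ have exactly one representation, and $|A-B|=|A|+b-1$. Since $\sum_e\nu(e)=|A|b$, we obtain $(b-t)M=b(b-1)$.

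The same argument for $(A^c,B,C^c)$ shows that $(b-t)^2$ elements of $-C^c$ have $\rr_{A,B}=b-1$, and that $tM=b(b-1)$. So $b=2t$. Applying all this to $(C,A,B)$ gives $|A|=2t$ as well. Now $|A-B|-M=1$, so $A$ is a translate of $B$. Then $\rr_{A,B}$ is odd at no more than $b=2t$ points. We have found $2t^2$ such points, so $t\le1$, contrary to Claim \ref{c1}.
\end{proof}

We now apply the Dyson Transform. Put
\[
U=A\cup B,\qquad V=A\cap B,\qquad P=A\setminus B,\qquad Q=B\setminus A,\qquad\T'=(U,V,C).
\]
Call $g,g'\in G$ \emph{adjacent} if $-g-g'\in C$. Let $n_P(g)$ and $n_Q(g)$ count the elements of $P$ and of $Q$ adjacent to $g$, and let $\gamma$ count the adjacent pairs in $P\times Q$. By \eqref{dyson}, $\delta(\T')=\delta$ and $D(\T')=D+4\gamma$. The degrees $\dd_i'$ of $\T'$ satisfy
\begin{equation}\label{degs}
\dd_1=\dd_1'+n_Q=\dd_2'-n_P,\qquad\dd_2=\dd_1'+n_P=\dd_2'-n_Q,\qquad\dd_3\ge\dd_3'.
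\end{equation}
Since $\T$ is stable, it follows that
\begin{equation}\label{strict}
\dd_1'<t\text{ on }U,\qquad\dd_2'>t\text{ off }V,\qquad\dd_3'<t\text{ on }C.
\end{equation}

By Claim \ref{c4}, $\T'$ has larger $\sum\delta_j^2$ than $\T$, its $\delta_2$ is positive, and its other three $\delta_j$ are at least $3$. So Lemma \ref{center} applies to $\T'$ and a center $\T^*=(U^*,V^*,C^*)$. We use the notation $H,h,E,w$ of that lemma. Then $H\ne G$ and $\gamma\le w^2/4$. The degrees $\dd_i'$ are at most $t-w/2$ on the sets of $\T^*$ and at least $t+w/2$ off them. With \eqref{strict}, this gives
\begin{equation}\label{sandwich}
V^*\subseteq V\subseteq U\subseteq U^*,\qquad C\subseteq C^*.
\end{equation}

\smallskip
\textbf{Case 1.} $H\ne0$ and $w>0$.

Let $\eta=|C^*\setminus C|$. Call an $H$-coset $x$ \emph{mixed} if it is partial for $A$ or for $B$, and put $p_x=|P\cap x|$ and $q_x=|Q\cap x|$. A mixed coset lies in $U^*\setminus V^*$, so $p_x+q_x\ge h-(|E|-\eta)=\eta+w$.

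Suppose a mixed coset has $p_x\ge\eta+w/2$, and let $g\in x$. An element adjacent to $g$ is adjacent to all but at most $\eta$ elements of $x$, and hence to at least $w/2$ elements of $P$. So $n_Q(g)w/2\le\gamma$, that is, $n_Q(g)\le w/2$. By \eqref{degs}, $\dd_1(g)\le t\le\dd_2(g)$, so $g\in P$. Thus $x\subseteq P$, which is absurd. The same argument applies to $Q$. Therefore every mixed coset has $p_x,q_x<\eta+w/2$, and consequently $p_x,q_x>w/2$.

Let $x$ and $y$ be mixed, and suppose $z=-x-y$ meets $C$. By symmetry, assume $p_x\ge(\eta+w)/2$. If $|z\setminus C|\le\eta/2$, then $\gamma\ge q_y(p_x-\eta/2)>w^2/4$, which is false. So $|z\setminus C|>\eta/2$. Such a coset $z$ is not contained in $C$, and there is at most one, since $z\subseteq C^*$. By (P), every partial coset of $C$ arises in this way, and $C$ has a partial coset because it is aperiodic. This contradicts Claim \ref{c3}.

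\smallskip
\textbf{Case 2.} $H=0$ or $w=0$.

Here $w\le1$, so $\gamma=0$. Either $E=\emptyset$ or $D(\T')=w=0$, so all margins of $\T'$ are nonnegative by Lemma \ref{center}. We first prove the following.
\begin{enumerate}
\item[($*$)] There are a subgroup $0<L<G$ and $L$-cosets $x_1,x_2,z$ with sum zero that are the only possible partial cosets of $U,V,C$ respectively.
\end{enumerate}

Suppose $H\ne0$, so that $w=0$. Let $z$ be a partial $H$-coset of $C$. The elements of $z\setminus C$ give vertices of $E$, so $\dd_3'=t$ there by Item 3 of Lemma \ref{center}. By \eqref{strict}, $\dd_3'$ is not constant on $z$. Hence $U$ and $V$ have partial cosets $x_1$ and $x_2$ with $x_1+x_2+z=0$. Each of these three cosets contains a vertex of $E$ in the corresponding position. Item 3 of Lemma \ref{center} and Item 1 of Lemma \ref{tight} give ($*$) with $L=H$.

Suppose $H=0$, so that $|E|\le1$. If $E=\{v\}$, then $v$ has margin $1$ in $\T^*$. No other vertex has the same position, sign and margin in $\T^*$ as $v$, for it would have margin $0$ in $\T'$, contrary to \eqref{strict} and \eqref{sandwich}. Now $\T^*$ satisfies (i), (ii) or (iii). Three of the $\delta_j(\T^*)$ are at least $2$ and the fourth is positive, which excludes (i). Under (ii), the two ends of $C^*$ both have margin $1$, as in the proof of Claim \ref{c2}. So $C=C^*$, which contradicts Claim \ref{c2} because $D\le w^2\le1$. Thus $\T^*$ is reducible with respect to some $L$. Outside its three partial cosets, signs and margins are constant on $L$-cosets. So any vertex of $E$ lies in one of those three cosets, and ($*$) follows.

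Since $C$ is aperiodic, $z$ is partial for $C$. Claim \ref{c3} gives partial cosets $x$ of $A$ and $y$ of $B$ with $-x-y\subseteq C$. Suppose both meet $P\cup Q$. As $\gamma=0$, the set $x\cup y$ misses one of $P$ and $Q$. Then one of $x,y$ is partial for $U$ and the other for $V$. This gives $-x-y=z$, a contradiction.

By symmetry, we may therefore assume that $x$ misses $P\cup Q$. Then $U$, $V$ and $A$ agree on $x$, so $x=x_1=x_2$ and $y\ne x$. Put $a=|A\cap x|$, $c=|C\cap z|$ and $\lambda=|L|$. On $x$, the degree $\dd_1'$ is a constant multiple of $\lambda$ plus a term between $a+c-\lambda$ and $a$. Since $x$ is partial for $U$ and the margins of $\T'$ are nonnegative, $t$ is congruent modulo $\lambda$ to a number in the closed interval $[a+c-\lambda,a]$.

Any coset other than $x$ that is partial for $A$ or $B$ meets both $P$ and $Q$. As $\gamma=0$, it follows that $x$ is the only partial coset $x'$ of $A$ with $-x'-y\subseteq C$. So on $y$, the degree $\dd_2$ is a constant multiple of $\lambda$, plus $a$, plus a term between $0$ and $c$. Since $y$ is partial for $B$ and $\T$ is stable, $t$ is congruent modulo $\lambda$ to a number in the open interval $(a,a+c)$. The two intervals are disjoint modulo $\lambda$. This contradiction completes the proof.
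\end{proof}

\subsection{From Trios to Pairs}

From now on, Lemmas \ref{center}--\ref{reduce} apply without any inductive assumption.

\begin{proposition}\label{pairs}
If $(A,B,C)$ is an aperiodic stable trio with $D\ge0$ in a nontrivial finite group, then $(A,B)$ is standard of level $s=(\delta-1)/2$.
\end{proposition}

\begin{proof}
We use induction on $|G|$ and Theorem \ref{trio}. In case (i), two of the $\delta_j$ equal $1$. A singleton among $A,B,A^c,B^c$ gives type (I). If $|C|=1$, then $s=N=0$ and $|A|+|B|=|G|$. If $|C^c|=1$, then $|A|=|B|=s+1$ and some element has $s+1$ representations. Both give type (II). Case (ii) gives type (III), the bounds on $s$ following from $\emptyset\ne C\ne G$.

In case (iii), take $L$ maximal and use the notation of Lemma \ref{reduce}. By induction, we need only show that $F_1,F_2$ satisfy (a), (b) or (c) in some order. Similarities permute the $F_i$ and complement two of them in $\Omega$. So it suffices to prove one of the following for a similar trio:
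\begin{itemize}
\item one $F_i$ is empty, and the other two satisfy $F_j=-(\Omega\setminus F_k)$;
\item there is a generator $d$ of $G/L$ with $\emptyset\ne F_i=\pm[1,|F_i|]d\ne\Omega$ for all $i$.
\end{itemize}

Put $k_0=\sigma$ and $k_i=|F_i|-\sigma$. These numbers are nonnegative with sum $|\Omega|$, and $2k_j|L|=\delta_j(\T)-\delta_j(\T_0)$. So we may assume that $k_0$ is the least of them. If some $k_i$ with $i\ge1$ vanishes, then $\sigma=0$ and the first alternative holds.

Otherwise $1\le|F_i|\le|G/L|-3$ for all $i$, and $\delta_j(\Sc_i)$ equals $2k_j+1$ for $j\ne i$ and $2k_i-1$ for $j=i$. These are positive, so the stabilizer of a center of $\Sc_i$ is proper. It is trivial by Item 2 of Lemma \ref{tight} and the maximality of $L$. By Item 1 of Lemma \ref{center}, each $\Sc_i$ is therefore aperiodic and stable.

Suppose $\Sc_i$ is reducible with respect to $K$. By (P) and the maximality of $L$, the coset $K$ is partial for at most one of its sets. In two positions, then, signs and margins are constant on $K$. Placing $g$ and $-g$ in these positions and $0$ in the third, with $0\ne g\in K$, gives a second tight triangle. By (T), two different ways of toggling two vertices of $(0,0,0)$ give unstable trios. At least one of these trios is among $\Sc_1,\Sc_2,\Sc_3$, a contradiction.

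So each $\Sc_i$ satisfies (i) or (ii). Suppose, say, that $\Sc_3=(A',B',F_3)$ satisfies (i). Then $F_3=\{d\}$ and $B'=-d-(A')^c$. The vertex $(3,0)$ has degree $1$, so exactly one $a\in A'$ has $a-d\notin A'$. Thus $A'$ is the union of a progression with difference $d$ and some $\langle d\rangle$-cosets. As $\Sc_3$ is not reducible, $d$ generates $G/L$. Hence every $\Sc_i$ satisfies (ii).

In a cyclic group of order $n$, a progression with between $2$ and $n-2$ terms and a generating difference determines that difference up to sign. Any two of the $\Sc_i$ share a set $F_j\cup\{0\}$ of such a size. So all the sets $F_j$ and $F_j\cup\{0\}$ are progressions with one difference $d$. This is the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency was shown after \eqref{upper}. Assume \eqref{hyp}, and first let $G$ be finite. With $C=\{g:\rr_{A,B}(-g)<t\}$, the trio $(A,B,C)$ has
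\[
f(t)=t|A|+t|B|-t^2-\St_t(A,B)\ge0,
\]
so $D\ge0$. Let $(A^*,B^*,C^*)$ be a center, with $H$ and $s$ as in Lemma \ref{center}. By stability, $X=-(C^*)^c$, so $\HH(X)=H$, and $\rr_{A^*,B^*}\le s|H|$ off $X$. This gives \eqref{sep}.

At $\tau=t$, the two factors in Item 2 of Lemma \ref{center} have nonnegative sum and product, so both are nonnegative. Ignoring the changes to $C$ only increases them. This gives \eqref{close} and \eqref{bound}. By \eqref{close} and \eqref{sep}, equality holds in \eqref{upper}, which gives \eqref{count}. If $H\ne G$, the pair modulo $H$ is standard of level $s$ by Proposition \ref{pairs}. If $H=G$, then \eqref{close} forces $s=0$ and $A^*=B^*=G$, which gives the standard pair of the trivial group.

Now let $G$ be infinite. A standard pair in a subgroup remains standard in any larger group. For a finite subgroup this follows from (I) or (a); in an infinite one, the last step of the construction involves no complement. So we may assume $G=T\oplus\Z^k$ with $T$ finite and $k\geq1$. Let $Z=(A\cup B\cup-A\cup-B\cup\{0\})+T$, and write $jZ$ for its $j$-fold sumset. Choose a prime $p>2|3Z|$ such that $\pi:G\to T\oplus(\Z/p\Z)^k$ is injective on $6Z$. Apply the finite case to $\pi(A)$ and $\pi(B)$.

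By \eqref{close} and \eqref{sep}, $\emptyset\ne X\subseteq\pi(2Z)$. So $|H|<p$, and $H\le T$. Since $\rho\le|H|$, one of $A^*,B^*$, say $B^*$, lies in $\pi(Z)$. In the center, the elements of $A^*$ have degree less than $|B^*|$, so $A^*\subseteq X-B^*\subseteq\pi(3Z)$. Lift $A^*$ and $B^*$ to $3Z$. The lifting preserves and reflects all relations $x+y=x'+y'+g$ with $g\in T$. So it preserves \eqref{close}--\eqref{bound} and the stabilizers.

It remains to check that the lifted pair is standard modulo $H$. Discard any final extension steps with $F_1=F_2=\emptyset$, and let $M$ be the group in which the last remaining step takes place. If $M\le T/H$, the lifted pair is a translate of the same standard pair in $M$. Otherwise $p$ divides $|M|$. Since $|A^*|+|B^*|<p$, that step then involves no complement, and if it is an extension, then $L\le T/H$. The remaining constructions and their levels are described by relations of the above form, so they lift. A difference that is not in the image of $T$ lifts to one of infinite order, for which the conditions on $\ord(d)$ are vacuous.
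\end{proof}

\section{An Application to the Kneser--Pollard Problem}\label{app}

We return to Theorem \ref{gw}.

\begin{theorem}\label{kp}
Let $t$ be a positive integer, let $|A|,|B|\ge t$, and suppose $\St_t(A,B)<t|A|+t|B|-t^2$. Then $H=\HH(A+_tB)$ is finite, and $t=s|H|+u$ for integers $s\ge0$ and $1\le u<|H|$. There are $A'\subseteq A$ and $B'\subseteq B$ such that $(\phi_H(A'),\phi_H(B'))$ is standard of level $s$,
\[
A'+B'=A'+_uB'=A+_uB,
\]
and \eqref{bound} holds, where $\ell<u$ and $\rho<|H|-u$ are defined as in Theorem \ref{gw}. The conclusions of Theorem \ref{gw} hold if and only if $|H|>t$. This is the case whenever
\begin{equation}\label{nine}
\St_t(A,B)<t|A|+t|B|-\lfloor9t^2/8\rfloor.
\end{equation}
\end{theorem}

\begin{proof}
The hypothesis forces $|A|,|B|>t$, so Theorem \ref{main} applies. By \eqref{bound}, $\ell<u$ and $\rho<|H|-u$. Then \eqref{sep} gives $X=A+_tB$. Put $A'=A\cap A^*$ and $B'=B\cap B^*$, so that $A'+H=A^*$ and $B'+H=B^*$. Each element of $A^*+B^*$ has at least $|H|-\rho>u$ representations in $A'+B'$. Any other element has at most $\ell<u$ representations in $A+B$. This proves the first assertions.

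If $|H|>t$, then $s=0$ and $u=t$. Moreover, $|A'|,|B'|\ge|H|-\rho>t$ and $|A'+B'|=|X|=|A'|+|B'|-(|H|-\rho)$. With \eqref{bound}, this gives all the conclusions of Theorem \ref{gw}. If $|H|\le t$, then the last inequality of Theorem \ref{gw} contradicts our hypothesis. In this case $|H|\le t-u$, so $u(|H|-u)\le u(t-2u)\le t^2/8$, and \eqref{bound} rules out \eqref{nine}.
\end{proof}

For $t\ge2$, the hypothesis of Theorem \ref{gw} implies \eqref{nine}. Grynkiewicz's example \cite{Gry} shows that \eqref{nine} cannot be weakened for any $t\ge3$: take $A=B=\{0,1\}\times H$ in $\Z\oplus H$, with $|H|=t-u$ and $u$ an integer nearest to $t/4$.

Theorem \ref{kp} contains every assertion of \cite[Conjecture 2.2]{GW}, together with the stronger bound proposed after it, except the identity $\HH(A'+B')=\HH(A+_tB)$. That identity is false. Take $G=\Z/6\Z$, $A=B=\{0,1,3,4\}$ and $t=3$. Then $\St_3(A,B)=14<15$ and $A+_3B=\{1,4\}$, so $|H|=2$ and $u=1$. This forces $A'+B'=A+B=G$, whose stabilizer is not $H$.

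\begin{thebibliography}{99}

\bibitem{BDM} T.~Boothby, M.~DeVos and A.~Montejano, \emph{A new proof of Kemperman's theorem}, arXiv:1301.0095.

\bibitem{CI} M.~Christ and M.~Iliopoulou, \emph{Inequalities of Riesz--Sobolev type for compact connected abelian groups}, arXiv:1808.08368.

\bibitem{GR} B.~Green and I.~Z.~Ruzsa, \emph{Sum-free sets in abelian groups}, Israel J. Math. \textbf{147} (2005), 157--188.

\bibitem{Gry} D.~J.~Grynkiewicz, \emph{On extending Pollard's theorem for $t$-representable sums}, Israel J. Math. \textbf{177} (2010), 413--439.

\bibitem{GW} D.~J.~Grynkiewicz and R.~Wang, \emph{Pollard's theorem in general abelian groups}, arXiv:2601.17922.

\bibitem{HS} Y.~O.~Hamidoune and O.~Serra, \emph{A note on Pollard's theorem}, arXiv:0804.2593.

\bibitem{Kem} J.~H.~B.~Kemperman, \emph{On small sumsets in an abelian group}, Acta Math. \textbf{103} (1960), 63--88.

\bibitem{Kne} M.~Kneser, \emph{Ein Satz \"uber abelsche Gruppen mit Anwendungen auf die Geometrie der Zahlen}, Math. Z. \textbf{61} (1955), 429--434.

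\bibitem{Lev} V.~F.~Lev, \emph{Critical pairs in abelian groups and Kemperman's structure theorem}, Int. J. Number Theory \textbf{2} (2006), 379--396.

\bibitem{NOOS} E.~Nazarewicz, M.~O'Brien, M.~O'Neill and C.~Staples, \emph{Equality in Pollard's theorem on set addition of congruence classes}, Acta Arith. \textbf{127} (2007), 1--15.

\bibitem{Pol} J.~M.~Pollard, \emph{A generalisation of the theorem of Cauchy and Davenport}, J. London Math. Soc. (2) \textbf{8} (1974), 460--462.

\end{thebibliography}

\end{document}
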